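\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
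\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}

\setlist[enumerate]{topsep=0pt,label=\normalfont(\roman*)}

\title{Irredundant generating sets of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. A generating set of $G$ is called irredundant if none of its proper subsets generates $G$, and $m(G)$ denotes the largest size of such a set. We prove that a finite simple group $S$ of Lie type, of rank $r$ over the field of order $p^f$, satisfies $m(S) \le cr + \omega(f)$, where $c$ is an absolute constant and $\omega(f)$ is the number of primes dividing $f$. This is optimal up to the value of $c$, and replaces a bound of degree $10$ due to Harper. As an application, we show that for every finite group $G$ the number $m(G)$ is at most a constant times the sum of the generator numbers of its Sylow subgroups, one for each prime. We also obtain bounds linear in the rank for simple complex algebraic groups and simple compact Lie groups.
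\end{abstract}

\maketitle

\section{Introduction}

Generating sets connect the subgroup structure of a finite group with questions in combinatorics, probability and computation. A generating set is \emph{irredundant} if no proper subset of it generates the group. Unlike the bases of a vector space, the irredundant generating sets of a finite group $G$ can have very different sizes. The largest size, denoted $m(G)$, is also the least integer $m$ such that every generating set of $G$ has a generating subset with at most $m$ elements. It appears, for example, in the analysis of the product replacement algorithm by Diaconis and Saloff-Coste \cite{DS}.

Work of Lucchini \cite{Lu} shows that $m(G)$ can be studied one chief factor at a time, so the simple groups form the central case. Whiston \cite{Wh} proved that $m(\Sym(n)) = n-1$ and $m(\Alt(n)) = n-2$. For groups of Lie type the field contributes as well as the rank. Writing $\omega(f)$ for the number of distinct primes dividing $f$, Whiston and Saxl \cite{WS} showed that $m(\PSL_2(p^f)) \le \max\{6,\omega(f)+2\}$. The first substantial bound in arbitrary rank is due to Harper \cite{Ha}. Building on work of Gill and Liebeck \cite{GL}, he proved that a simple group $S$ of Lie type of rank $r$ over $\F_{p^f}$ satisfies
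\begin{equation} \label{eq:harper}
r + \omega(f) \;\le\; m(S) \;\le\; a\,(r+\omega(f))^{10}
\end{equation}
for an absolute constant $a$. To our knowledge this is the best upper bound in the literature, and it leaves open whether $m(S)$ grows linearly. Our main theorem settles this problem.

\begin{theorem} \label{thm:main}
There is an absolute constant $c$ such that every finite simple group $S$ of Lie type, of rank $r$ over $\F_{p^f}$ with $p$ prime, satisfies
\[ m(S) \le cr + \omega(f). \]
\end{theorem}

\begin{remark}
By \eqref{eq:harper}, the difference $m(S) - \omega(f)$ therefore lies between $r$ and $cr$. The proof uses the classification of finite simple groups. It does not give a numerical value for $c$, because groups of bounded rank are treated using a theorem of Larsen and Pink \cite{LP}.
\end{remark}

The approach uses the subgroup structure of algebraic groups. In their classification of connected completely reducible subgroups, Litterick and Thomas \cite{LT} first pass to a setting in which the subgroup is irreducible, a property which for classical groups they read off from the natural module. They then descend through the poset of irreducible subgroups, where only reductive groups can occur. Like them, we work with irreducible subgroups and chains of reductive groups. Given a generating set of a classical group of dimension $n$, we first spend $O(n)$ generators on reaching an irreducible subgroup. Every closed overgroup of this subgroup has reductive identity component, and chains of connected reductive subgroups have length linear in $n$, whereas arbitrary chains of connected subgroups can have quadratic length. What remains takes place in the component group of an intersection of stabilisers. As in \cite{GL,Ha}, we bound the order of this group by B\'ezout's theorem. However, we use that bound only to control the fields of definition of its composition factors, which are then handled by induction.

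In Section \ref{sec:applying} we apply Theorem \ref{thm:main} to arbitrary finite groups. For a prime $s$, let $d_s(G)$ be the least number of generators of a Sylow $s$-subgroup of $G$, and set $\delta(G) = \sum_s d_s(G)$. Dennis conjectured that $m(G) \le \delta(G)$. Lucchini, Moscatiello and Spiga \cite{LMS} showed that this holds for soluble groups but fails for symmetric groups of large degree, and they conjectured that $m(G) \le a\,\delta(G)^b$ for some constants $a$ and $b$. Harper \cite{Ha} proved this with $b = 10$. We show that the inequality of Dennis is correct up to a constant factor. Elementary abelian groups show that the exponent cannot be lowered further.

\begin{theorem} \label{thm:sylow}
There is an absolute constant $c'$ such that $m(G) \le c'\,\delta(G)$ for every finite group $G$.
\end{theorem}

Finally, Cohen and Vigdorovich \cite{CV} have shown that bounds for finite groups of Lie type transfer to algebraic groups and compact Lie groups, and in this way they obtain bounds polynomial in the rank. Their method now gives a linear bound.

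\begin{theorem} \label{thm:lie}
There is an absolute constant $c''$ with the following property. If $\bG$ is a simple algebraic group of rank $r$ over $\C$, then every subset of $\bG$ which generates a Zariski-dense subgroup contains such a subset of size at most $c''r$. The same holds for compact connected simple Lie groups of rank $r$, with the usual topology.
\end{theorem}

\section{Notation} \label{sec:nota}

Logarithms are to base $2$, and the constants implied by $O(\cdot)$ are absolute. We write $k$ for an algebraic closure of $\F_p$. Algebraic groups are printed in bold and, except in Section \ref{sec:lie}, are identified with their groups of $k$-points. The identity component of $\bG$ is $\bG^{\circ}$. We let $V$ denote a $k$-space of dimension $n$, and $\GL(V)$ acts on $\End(V)$ by conjugation. The $i$-th Frobenius twist of a module $W$ is $W^{[i]}$.

For a finite group $G$, we write $G'$ for the derived subgroup, $G^{\infty}$ for the last term of the derived series, $F(G)$ for the Fitting subgroup and $E(G)$ for the product of the components. The greatest length of a chain of subgroups of $G$ is $\ell(G)$. Thus $m(G) \le \ell(G) \le \log|G|$, and $\ell(G) = \ell(N) + \ell(G/N)$ for $N \trianglelefteq G$. By \cite{CST} we have $\ell(\Sym(b)) \le 3b/2$.

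A finite simple group of Lie type in characteristic $p$ has the form $S = (\bG^{\sigma})'$, where $\bG$ is simple of adjoint type and $\sigma$ is a Steinberg endomorphism. Its \emph{rank} $r$ is the rank of the associated $BN$-pair, which is at least half the rank of $\bG$. We attach the field size $q = p^f$ to $S$ in the usual way, so that $\PSU_n(q)$ and ${}^2B_2(q)$ are groups over $\F_q$. The finitely many exceptional isomorphisms and exceptional Schur multipliers affect only the implied constants. Let $\nu(S)$ be the least degree of a non-trivial projective representation of $S$ over $k$. By \cite[Proposition 5.4.13]{KL} we have $r \le \nu(S) = O(r)$, and if $\nu(S) > 248$ then $S$ is classical and $\nu(S)$ is the dimension of its natural module. Here $\Omega_{2r+1}(2^f)$ is regarded as $\Sp_{2r}(2^f)$.

\subsection{Classical and large subgroups}

Suppose $n \ge 9$. A subgroup of $\GL(V)$ is \emph{classical on $V$} if it equals $(\bH^{\tau})'$, where $\bH$ is $\SL(V)$ or the connected group $\Sp(V)$ or $\SO(V)$ of some non-degenerate form, and $\tau$ is a Steinberg endomorphism of $\bH$. In the orthogonal case we require $n$ to be even if $p = 2$. These are the conjugates of the quasisimple groups $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ and $\Omega_n^{\epsilon}(q)$ in their natural representations, with $q$ any power of $p$. The group $\bH$ can be recovered from $(\bH^{\tau})'$: it is the identity component of the subgroup of $\SL(V)$ fixing all bilinear and quadratic forms which are fixed by $(\bH^{\tau})'$.

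A finite subgroup $K$ of $\GL(V)$ is \emph{large} if it has a normal subgroup which is classical on $V$. That subgroup has scalar centraliser and soluble outer automorphism group, so it equals $K^{\infty}$. A subspace $U$ of $\End(V)$ is \emph{small} if $2 \le \dim U \le n^2/3$.

\section{Preliminaries} \label{sec:prelims}

This section collects the ingredients of the proof of Theorem \ref{thm:main}. After a lemma on normal subgroups, we show in Section \ref{sec:irred} how to reach an irreducible subgroup. Sections \ref{sec:closed}--\ref{sec:large} describe its closed and its finite overgroups, and Section \ref{sec:subfield} deals with subfields.

\subsection{Normal subgroups}

Arguments of the following kind go back to \cite{Lu,LMS}.

\begin{lemma} \label{lem:normal}
Let $N$ be a normal subgroup of a finite group $G$.
\begin{enumerate}
\item We have $m(G) \le m(G/N) + \ell(N)$.
\item If $N$ is an abelian minimal normal subgroup, then $m(G) \le m(G/N) + 1$.
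\item Suppose $N \cong S^u$ is a minimal normal subgroup, with $S$ non-abelian simple. Let $h$ be the greatest length of a chain of $G$-invariant partitions of the set of simple factors of $N$. Then $h \le \log u$ and $m(G) \le m(G/N) + m(S) + h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ generate $G$. Some $m(G/N)$ or fewer elements of $X$ generate a subgroup $H$ with $HN = G$. Each overgroup $K$ of $H$ equals $H(K \cap N)$, so it is determined by $K \cap N$. Adjoining elements of $X$ one at a time gives (i). It also gives (ii), since in that case $K \cap N$ is normal in $G$.

For (iii), write each $x \in X$ as $h_x n_x$ with $h_x \in H$ and $n_x \in N$. Let $N_0$ be generated by $H \cap N$ and the $H$-conjugates of the elements $n_x$. Then $HN_0 = G$, so $N_0 = N$. The projection of $N$ to its first factor is generated by the images of at most $m(S)$ of these generators of $N_0$. Adjoin the corresponding elements $x$ to $H$, and call the result $H_1$. As $H$ is transitive on the factors, $K \cap N$ is a subdirect product of them whenever $K \ge H_1$. It is therefore a product of full diagonal subgroups, indexed by the parts of a partition of the set of factors, and this partition is invariant under $KN = G$. Enlarging $K$ strictly refines the partition, so $h$ further elements of $X$ suffice. Each strict refinement of $G$-invariant partitions at least doubles the number of parts, so $h \le \log u$.
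\end{proof}

\subsection{Reaching an irreducible subgroup} \label{sec:irred}

A sharper form of the next result, with bound $2n-1$, follows from work of Laffey \cite{La} and of Blumenthal and First \cite{BF} on matrix algebras. Any linear bound is enough here, and we include a short proof of one.

\begin{proposition} \label{prop:irred}
If $X \subseteq \GL(V)$ generates an irreducible subgroup, then so does some subset of $X$ of size at most $4n$.
\end{proposition}

\begin{proof}
For $H \le \GL(V)$, let $\lambda(H)$ be the composition length of $V$ as an $H$-module. For a semisimple $H$-module $M$, let $\psi_H(M)$ be twice its length minus the number of its homogeneous components. This number decreases strictly on passing to a proper submodule. Put
\[ \Psi(H) = 2\lambda(H) + \psi_H(\soc_H V). \]
Then $\Psi(H) > 0$ and $\Psi(1) = 4n-1$. It is enough to show that whenever $H$ is reducible, there is $x \in X$ with $\Psi(\langle H,x\rangle) < \Psi(H)$.

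Choose a simple $H$-submodule $W$ and an element $x \in X$ with $xW \neq W$, and set $K = \langle H,x\rangle$. Write $\soc_K V = M_1 \oplus M_2$, where the simple summands of $M_1$ remain simple for $H$ and those of $M_2$ do not. The $K$-module $M_2$ has length at most $\lambda(H) - \lambda(K)$, so $\psi_K(M_2) \le 2\lambda(H) - 2\lambda(K)$. Also $M_1 \subseteq \soc_H V$, and so
\[ \psi_K(M_1) \le \psi_H(M_1) \le \psi_H(\soc_H V). \]
Suppose that both of these are equalities. Then $M_1 = \soc_H V$, and non-isomorphic simple $K$-submodules of $M_1$ remain non-isomorphic for $H$. By Schur's lemma, $H$ and $K$ then have the same submodules in $M_1$, contrary to the choice of $x$. Hence $\psi_K(M_1) < \psi_H(\soc_H V)$, and $\Psi(K) < \Psi(H)$.
\end{proof}

\subsection{Closed overgroups} \label{sec:closed}

A closed irreducible subgroup of $\GL(V)$ has reductive identity component, because the fixed space of its unipotent radical is a non-zero submodule. The following lemma therefore applies to chains of such identity components. For compact Lie groups, exact lengths are given in \cite{BLS}.

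\begin{lemma} \label{lem:chains}
A chain of closed connected reductive subgroups of $\GL(V)$ has length at most $8n$.
\end{lemma}

\begin{proof}
Call a connected group a \emph{factor} if it is simple or a one-dimensional torus. The factors of a given rank $s$ have at most four different dimensions. If $\bM$ is a factor of rank $s$ whose dimension is the $j$-th smallest of these, set $w(\bM) = 8(s-1) + j$. Thus $8s-8 < w(\bM) \le 8s-4$. A connected reductive group is an almost direct product of factors, and we extend $w$ additively. We show by induction on $\dim \bM$ that chains of closed connected reductive subgroups of $\bM$ have length at most $w(\bM)$.

Suppose first that $\bM$ has a closed connected normal subgroup $\bN$ other than $1$ and $\bM$. A chain $(\bM_i)$ gives chains $((\bM_i \cap \bN)^{\circ})$ and $(\bM_i\bN/\bN)$ of connected reductive groups. Comparing dimensions, at least one of these grows at each step. As $w(\bM) = w(\bN) + w(\bM/\bN)$, induction applies.

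Now let $\bM$ be a factor of rank $s$, and let $\bM_1$ be a proper closed connected reductive subgroup. If $\bM_1$ has smaller rank, or has at least two factors, then $w(\bM_1) \le 8s-8$. Otherwise $\bM_1$ is a factor of rank $s$ and of smaller dimension. In each case $w(\bM_1) < w(\bM)$, which completes the induction.
\end{proof}

\begin{lemma} \label{lem:components}
Let $\bB \le \GL(V)$ be the intersection of the stabilisers of some subspaces of $\End(V)$.
\begin{enumerate}
\item We have $|\bB : \bB^{\circ}| \le 4^{n^2}$.
\item If $A \le \bB$ is diagonalisable, then $|A : A \cap \bB^{\circ}| \le 4^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An irreducible affine variety of dimension $e$ and degree $D$ meets the common zero set of any family of polynomials of degree at most $2$ in at most $2^eD$ irreducible components. This follows by induction on $e$, on cutting with one polynomial which does not vanish on the variety and applying B\'ezout's theorem. Now $g \mapsto (g,g^{-1})$ identifies $\bB$ with a subset of affine $2n^2$-space defined by such polynomials.

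(ii) Let $\bT$ be a maximal torus of $\GL(V)$ containing $A$, with weights $\epsilon_1,\ldots,\epsilon_n$ on $V$. Let $\Lambda \le \Z^n$ be spanned by those characters $(\epsilon_i - \epsilon_j) - (\epsilon_{i'} - \epsilon_{j'})$ which are trivial on $A$, and let $\bA \le \bT$ be their common kernel. Then $A \le \bA$, and these two groups have the same weight spaces on $\End(V)$. Hence they stabilise the same subspaces, so $\bA \le \bB$ and $\bA^{\circ} \le \bB^{\circ}$.

The index $|\bA : \bA^{\circ}|$ is at most the order of the torsion subgroup of $\Z^n/\Lambda$. If $\Lambda$ has rank $e$, this order divides every $e \times e$ minor of the matrix whose rows are our generators of $\Lambda$. In each row the absolute values of the entries sum to at most $4$. So these minors, one of which is non-zero, have absolute value at most $4^e \le 4^n$.
\end{proof}

\subsection{Finite irreducible subgroups} \label{sec:finite}

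The estimates in this section are of the kind used in modular versions of Jordan's theorem (cf.\ \cite{Co}). The classification of finite simple groups enters through the first of them.

\begin{lemma} \label{lem:quasisimple}
Let $L$ be a finite quasisimple irreducible subgroup of $\GL(W)$, where $\dim_k W = d$. Let $S = L/Z(L)$, and let $a$ be the order of the stabiliser in $\Out(L)$ of the isomorphism class of $W$.
\begin{enumerate}
\item If $S$ is not of Lie type in characteristic $p$, then $\ell(S) = O(d)$ and $\log a = O(d)$.
\item If $S$ is of Lie type in characteristic $p$, then $\nu(S) \le d$ and $a = O(\nu(S)\log d)$. Moreover, either $L$ is classical on $W$ or $\nu(S) = O(\sqrt{d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may discard finitely many groups $S$. Recall that $\Out(L)$ embeds in $\Out(S)$.

(i) If $S = \Alt(b)$ with $b \ge 9$, then $b \le d+2$ by \cite[Proposition 5.3.7]{KL}, and $a \le 2$. If $S$ is of Lie type of rank $r$ over $\F_q$ with $p \nmid q$, then $q^r = O(d)$ by \cite{LS}. Hence $\log|\Aut(S)| = O(r^2\log q) = O(d)$.

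(ii) Let $S$ have rank $r$ over $\F_{p^f}$. The field automorphisms form a cyclic subgroup of $\Out(S)$ of order $f$, $2f$ or $3f$, and of index $O(r)$. By Steinberg's theorems \cite{St}, the module $W$ is uniquely a tensor product of twists $W_i^{[i]}$, for $0 \le i < f$, of restricted irreducible modules. (For Suzuki and Ree groups, the highest weights of the $W_i$ are supported on the short simple roots.) The indices $i$ with $W_i$ non-trivial form a non-empty subset of $\Z/f\Z$ of size at most $\log d$, and twisting by a field automorphism translates this subset. So at most $3\log d$ field automorphisms fix $W$, which gives the bound on $a$.

The final assertion is trivial in bounded rank. In large rank, \cite[Proposition 5.4.11]{KL} shows that either $W$ is the natural module twisted by an automorphism, or $d \ge \binom{\nu(S)}{2} - 2$.
\end{proof}

Let $P \le \GL_d(k)$ be finite, irreducible and primitive, with components $L_1,\ldots,L_t$, and put $S_i = L_i/Z(L_i)$. Every normal subgroup of $P$ acts homogeneously. In particular, the irreducible constituent for $E(P)$ is a tensor product $W_1 \otimes \cdots \otimes W_t$, where $W_i$ is a faithful irreducible $L_i$-module of dimension $d_i \ge 2$. Thus
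\begin{equation} \label{eq:degrees}
d_1 d_2 \cdots d_t \text{ divides } d, \qquad d_1 + \cdots + d_t \le d, \qquad t \le \log d.
\end{equation}

\begin{lemma} \label{lem:primitive}
With this notation, $\log|P : Z(P)E(P)| = O(d)$.
\end{lemma}

\begin{proof}
Put $Z = Z(P)$ and $F = F(P)$. Abelian normal subgroups of $P$ are scalar. Hence $Z$ is cyclic, $Z(F) = Z$, and $F$ has class at most $2$. Representatives of distinct cosets of $Z$ in $F$ are therefore eigenvectors in $\End(k^d)$ for distinct characters of $F$, and so $|F:Z| \le d^2$. It follows that $|\Aut(F/Z)| \le d^{4\log d}$ and $|\Hom(F/Z,Z)| \le d^2$, whence $\log|P : C_P(F)| = O(d)$.

The group $P$ permutes the $t \le \log d$ components, and $N_P(L_i)$ fixes the isomorphism class of $W_i$. Let $P_0$ consist of the elements of $C_P(F)$ which normalise each $L_i$ and induce an inner automorphism on it. By Lemma \ref{lem:quasisimple} and \eqref{eq:degrees}, we have $\log|P:P_0| = O(d)$. Finally $P_0 \le C_P(FE(P))E(P) = ZE(P)$, as the generalised Fitting subgroup contains its own centraliser.
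\end{proof}

Now let $K \le \GL(V)$ be any finite irreducible group. Choose a system of imprimitivity $V = V_1 \oplus \cdots \oplus V_b$ with $b \ge 1$ as large as possible, and put $d = n/b$. The group $P$ induced on $V_1$ by its stabiliser is irreducible and primitive. We keep the notation $L_i$, $S_i$, $d_i$ and $t$ for this group $P$.

\begin{proposition} \label{prop:structure}
There are normal subgroups $A \le D$ of $K$ such that:
\begin{enumerate}
\item $A$ is diagonalisable;
\item $\ell(K/D) = O(n)$;
\item $D/A$ is a direct product of minimal normal subgroups of $K/A$, isomorphic to groups $S_i^{u_i}$ with $u_i \le n$, where $i$ runs over a subset of $\{1,\ldots,t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the kernel of the action of $K$ on $\{V_1,\ldots,V_b\}$. Let $P_j$ be the group induced on $V_j$ by its stabiliser, and put $R_j = Z(P_j)E(P_j)$. Define $D$ to consist of the elements of $N$ whose restriction to each $V_j$ lies in $R_j$, and $A$ of those whose restriction to each $V_j$ is scalar. Both are normal in $K$, and (i) holds. Since $K/N$ embeds in $\Sym(b)$ and $N/D$ embeds in $\prod_j P_j/R_j$, Lemma \ref{lem:primitive} gives $\ell(K/D) \le 3b/2 + O(bd)$. This is (ii).

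The group $D/A$ embeds in $\prod_j R_j/Z(P_j)$. Its image in each $R_j/Z(P_j) \cong S_1 \times \cdots \times S_t$ is normal, hence is a product of some of the simple factors. So $D/A$ is a subdirect product of at most $bt \le n$ non-abelian simple groups, and is thus itself a direct product of at most $n$ such groups. Each $K$-orbit on its simple factors contains a factor with non-trivial image in $R_1/Z(P_1)$, and this image is one of the $S_i$. Distinct factors commute, so they give distinct indices $i$. This proves (iii).
\end{proof}

\subsection{Identifying large subgroups} \label{sec:large}

We next show that, apart from some groups with short subgroup chains, an irreducible group which is not large can be detected by a subspace of $\End(V)$.

\begin{lemma} \label{lem:nosmall}
If $n$ is sufficiently large and $L$ is classical on $V$, then $L$ stabilises no small subspace of $\End(V)$.
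\end{lemma}

\begin{proof}
The composition factors of $L$ on $V \otimes V^*$ are well known (cf.\ \cite[\S 5.4]{KL}). Each is trivial or has dimension at least $\binom{n}{2} - 2$, except for one factor $V^{[1]}$ when $p = 2$ and $L$ is symplectic or orthogonal. A perfect group acts trivially on any module whose composition factors are all trivial. So by Schur's lemma, the only non-zero submodule of $\End(V)$ of this kind is $k1$. Thus if $U$ is a small submodule, we are in the exceptional case, and $U + k1$ contains a submodule $U_1$ with $U_1/k1 \cong V^{[1]}$.

Let $L$ be defined over $\F_q$, and let $e$ be a non-zero singular vector in the natural $\F_q$-form of $V$. (In the symplectic case all vectors count as singular.) For each hyperbolic plane over $\F_q$ containing $e$, take the subgroup $\Sp_{n-2}(q)$ or $\Omega^{\epsilon}_{n-2}(q)$ of $L$ which fixes it pointwise, and let $J$ be generated by these subgroups. Then $J$ is perfect, its fixed space on $V$ is $\langle e\rangle$, and it is irreducible on $e^{\perp}/\langle e\rangle$.

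Choose $u \in U_1$ mapping to the vector of $V^{[1]}$ given by $e$. Then $u$ is not scalar. Also $J$ has trivial composition factors on $\langle 1,u\rangle$, so it commutes with $u$. Hence $u$ preserves $\langle e\rangle$ and $[V,J] = e^{\perp}$, and after subtracting a scalar we may assume that $u(e^{\perp}) \subseteq \langle e\rangle$. The image of $u$ is now a $J$-submodule of dimension at most $2$, so it equals $\langle e\rangle$. Thus $u(v) = (v,e')e$ for some vector $e'$ fixed by $J$. Identifying $\End(V)$ with $V \otimes V$, we conclude that $e \otimes e \in U_1$.

Apply this to the vectors $e_i$ and $e_i + e_j$, where $e_1,\ldots,e_s$ is a basis of a totally singular $\F_q$-subspace of dimension $s = n/2 - 1$. We obtain $n + 1 = \dim U_1 \ge \binom{s+1}{2}$, which is false for large $n$.
\end{proof}

\begin{proposition} \label{prop:large}
There is an absolute constant $c_0$ such that, for all sufficiently large $n$, every finite irreducible subgroup $K$ of $\GL(V)$ satisfies one of the following:
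\begin{enumerate}
\item $K$ is large;
\item $K$ stabilises a small subspace of $\End(V)$;
\item $\ell(K/Z(K)) \le c_0 n$.
\end{enumerate}
Moreover, for such $n$, every finite overgroup of a large subgroup is large.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:finite}. If $b \ge 2$, the projections onto the subspaces $V_j$ span an invariant subspace of dimension $b$, and (ii) holds. So assume that $K = P$ is primitive.

The linear span of $L_i$ is a matrix algebra of dimension $d_i^2$. If $t \ge 2$, the sum of those algebras with $d_i \le \sqrt{n}$ is $K$-invariant, and its dimension lies between $4$ and $n\log n$. If $t = 1$ and $d_1 < n$, then the span of $L_1$ and its commutant are $K$-invariant, and one of them has dimension between $4$ and $n$. In both cases (ii) holds. If $t = 0$, or if $t = 1$ and $S_1$ is not of Lie type in characteristic $p$, then (iii) follows from Lemmas \ref{lem:quasisimple}(i) and \ref{lem:primitive}.

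We are left with the case that $L_1$ is normal and irreducible, and $S_1$ is of Lie type in characteristic $p$. Suppose that $K$ is not large. By Lemma \ref{lem:quasisimple}(ii) and Schur's lemma, $\nu(S_1) = O(\sqrt{n})$ and $|K : Z(K)L_1| = O(\sqrt{n}\log n)$. By \cite{St}, the representation $V$ extends to the corresponding simply connected algebraic group, which has dimension $O(\nu(S_1)^2) = O(n)$. The Lie algebra of the image of this group is a subspace of $\End(V)$ which is invariant under $Z(K)L_1$. The sum of its $K$-conjugates has dimension at least $3$ and at most $O(n^{3/2}\log n)$, so (ii) holds.

For the last statement, let $K$ contain a group $L$ which is classical on $V$. Lemma \ref{lem:nosmall} rules out (ii). A Sylow $p$-subgroup of $L$ has order at least $p^{n(n-2)/4}$ and meets $Z(K)$ trivially, which rules out (iii) for large $n$.
\end{proof}

\subsection{Subfield subgroups} \label{sec:subfield}

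The next lemma accounts for the term $\omega(f)$ in Theorem \ref{thm:main}. The underlying principle, that one generator is needed for each prime dividing $f$, is already present in \cite{WS,Ha}.

\begin{lemma} \label{lem:subfield}
Let $S = (\bG^{\sigma})'$ be a simple group of Lie type over $\F_{p^f}$, with $\bG$ of adjoint type, and let $X$ generate $S$. Let $H \le S$ satisfy $C_{\bG}(H) = 1$. Suppose that whenever $H \le K \le S$, there is a Steinberg endomorphism $\rho$ of $\bG$ with $(\bG^{\rho})' \le K \le \bG^{\rho}$. Then $S$ is generated by $H$ and at most $\omega(f) + 4$ elements of $X$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the group of abstract automorphisms of $\bG$ generated by its bijective endomorphisms as an algebraic group. By \cite[\S 1.15]{GLS}, we have $\Sigma/\Inn(\bG) \cong \langle\phi\rangle \times \Gamma$ with $|\Gamma| \le 6$. Here $\phi$ is the $p$-power Frobenius map, or a square root of it for $B_2$ and $F_4$ when $p = 2$ and for $G_2$ when $p = 3$.

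Since $C_{\bG}(H) = 1$, we may regard $C_{\Sigma}(H)$ as a subgroup of $\langle\phi\rangle \times \Gamma$. Its subgroup $C_{\Sigma}(S)$ contains $\sigma$, and hence contains $\phi^{12f}$. For $x \in X$ we can therefore write $C_{\Sigma}(\langle H,x\rangle) \cap \langle\phi\rangle = \langle\phi^{e_x}\rangle$, where $e_x$ divides $12f$. Then $C_{\Sigma}(S) \cap \langle\phi\rangle = \langle\phi^{e}\rangle$, where $e$ is the least common multiple of the $e_x$.

For each prime dividing $12f$, adjoin to $H$ an element $x$ for which $e_x$ is divisible by the highest power of this prime. This uses at most $\omega(f) + 2$ elements, and the resulting group $K$ satisfies $C_{\Sigma}(K) \cap \langle\phi\rangle = \langle\phi^e\rangle$. So $|C_{\Sigma}(K) : C_{\Sigma}(S)| \le 6$, and after adjoining at most two more elements of $X$ we have $C_{\Sigma}(K) = C_{\Sigma}(S)$. Take $\rho$ with $(\bG^{\rho})' \le K \le \bG^{\rho}$. Then $\rho$ centralises $S$, and so $S = S' \le (\bG^{\rho})' \le K$.
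\end{proof}

In bounded rank, the hypothesis of Lemma \ref{lem:subfield} is supplied by the following results of Larsen and Pink \cite[Theorem 0.5 and \S 3]{LP}.

\begin{theorem} \label{thm:lp}
Let $\cG$ be the split adjoint group scheme over $\Z$ with a given irreducible root system. There is a faithful representation of $\cG$ on a free $\Z$-module $W$ of finite rank, and a constant $q_0$, such that the following hold for every $p$, where $\bG = \cG(k)$.
\begin{enumerate}
\item If $K \le \bG$ is finite and every $K$-invariant subspace of $W \otimes k$ is $\bG$-invariant, then $(\bG^{\rho})' \le K \le \bG^{\rho}$ for some Steinberg endomorphism $\rho$.
\item If $S = (\bG^{\sigma})'$ is a group over $\F_q$ with $q \ge q_0$, then every $S$-invariant subspace of $W \otimes k$ is $\bG$-invariant.
\end{enumerate}
\end{theorem}

Part (ii) says, in the language of \cite{LP}, that $S$ is sufficiently general when $q$ is large, and it holds for any fixed $W$. Part (i) remains true when a direct summand is added to $W$, which is why we may take $W$ to be faithful.

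\section{Proof of the main theorem} \label{sec:pfthm}

Since $\nu(S) = O(r)$, it suffices to find an absolute constant $C$ such that
\begin{equation} \label{eq:claim}
m(S) \le C\nu(S) + \omega(f)
\end{equation}
for every simple group $S$ of Lie type over $\F_{p^f}$. We use induction on $\nu(S)$. Fix an absolute constant $n_0 > 248$, large enough for the results of Section \ref{sec:large} and for inequality \eqref{eq:twothirds} below. Neither $n_0$ nor any implied constant in this section depends on $C$.

\subsection{Groups of bounded rank} \label{sec:bounded}

Suppose that $\nu(S) < n_0$. The use of Theorem \ref{thm:lp} here is similar to that in \cite{AG}. Only finitely many root systems occur, so we fix one and take $W$ and $q_0$ as in that theorem. Discarding finitely many groups, we may assume that $q \ge q_0$ and that $C_{\bG}(S) = 1$ \cite[Theorem 2.2.6]{GLS}.

Let $X$ generate $S$. Some subset $X_0$ of size at most $(\operatorname{rank} W)^2$ generates the same subalgebra of $\End(W \otimes k)$ as $X$ does. Then $H = \langle X_0\rangle$ has trivial centraliser in $\bG$, and every group between $H$ and $S$ has the same invariant subspaces as $\bG$. By Theorem \ref{thm:lp}(i) and Lemma \ref{lem:subfield}, we get $m(S) \le (\operatorname{rank} W)^2 + \omega(f) + 4$. Hence \eqref{eq:claim} holds for all these groups once $C$ is large enough.

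\subsection{Reaching a large subgroup} \label{sec:reach}

Now suppose that $n = \nu(S) \ge n_0$. Then $S = G/Z(G)$, where $G$ is classical on $V$. Any generating set of $S$ lifts to a generating set $X$ of the quasisimple group $G$. By Proposition \ref{prop:irred}, there is $X_0 \subseteq X$ such that $\langle X_0\rangle$ is irreducible and $|X_0| \le 4n$. Let $Y \subseteq X$ be minimal under inclusion such that $H = \langle X_0,Y\rangle$ is large. We claim that
\begin{equation} \label{eq:Y}
|Y| \le \tfrac{2}{3}Cn + O(n).
\end{equation}

We may assume that $Y$ is non-empty. For $y \in Y$, put $K_y = \langle X_0, Y \setminus \{y\}\rangle$. This group is irreducible but not large, so it satisfies (ii) or (iii) of Proposition \ref{prop:large}. Note that $y \notin k^{\times}K_y$, since otherwise $K_y' = H'$ and $K_y$ would be large. It follows that adjoining the elements of $Y$ to $X_0$ one at a time, in any order, gives a chain of subgroups which is strictly increasing modulo scalars. So if some $K_y$ satisfies (iii), then $|Y| \le c_0n + 1$ and \eqref{eq:Y} holds.

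We may therefore assume that each $K_y$ stabilises a small subspace $U_y$ of $\End(V)$. Let $\bM_y$ be the stabiliser of $U_y$ in $\GL(V)$. By Lemma \ref{lem:nosmall} it does not contain $H$, so
\begin{equation} \label{eq:witness}
X_0 \cup (Y \setminus \{y\}) \subseteq \bM_y \qquad \text{and} \qquad y \notin \bM_y.
\end{equation}
Any intersection of groups $\bM_y$ contains $X_0$, and thus has reductive identity component. Starting with $\GL(V)$, intersect with one $\bM_y$ after another, for as long as this can be done so as to lower the dimension. By Lemma \ref{lem:chains} the process stops after at most $8n$ steps. We obtain a non-empty subset $Y_0 \subseteq Y$, with $|Y_0| \le 8n$, such that the group $\bB = \bigcap_{y \in Y_0} \bM_y$ satisfies
\begin{equation} \label{eq:B}
\bB^{\circ} \le \bM_y \quad \text{for all } y \in Y.
\end{equation}

Put $K = \langle X_0, Y \setminus Y_0\rangle \le \bB$ and $\bar{K} = K/(K \cap \bB^{\circ})$. The images of $X_0$ and $Y \setminus Y_0$ generate $\bar{K}$. By \eqref{eq:witness} and \eqref{eq:B}, no element of $Y \setminus Y_0$ can be omitted from this list of generators. Therefore
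\begin{equation} \label{eq:YK}
|Y| \le 8n + m(\bar{K}).
\end{equation}

The group $K$ is irreducible, and it is not large, by the minimality of $Y$. Apply Proposition \ref{prop:structure} to $K$, and let $\bar{A} \le \bar{D}$ be the images of $A$ and $D$ in $\bar{K}$. We have $\ell(\bar{K}/\bar{D}) = O(n)$, and $\ell(\bar{A}) \le 2n$ by Lemma \ref{lem:components}(ii). The quotient $\bar{D}/\bar{A}$ is a product of minimal normal subgroups $S_i^{u_i}$ of $\bar{K}/\bar{A}$, with $i$ in some subset $I$ of $\{1,\ldots,t\}$. Repeated use of Lemma \ref{lem:normal} gives
\begin{equation} \label{eq:mK}
m(\bar{K}) \le O(n) + \sum_{i \in I} \bigl(m(S_i) + \log n\bigr).
\end{equation}
Let $I_p$ consist of those $i \in I$ for which $S_i$ is of Lie type in characteristic $p$. By Lemma \ref{lem:quasisimple}(i) and \eqref{eq:degrees}, the remaining indices contribute $O(n)$ to \eqref{eq:mK}. We next show that
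\begin{equation} \label{eq:twothirds}
\sum_{i \in I_p} \nu(S_i) \le \tfrac{2}{3}n.
\end{equation}
Recall that $\nu(S_i) \le d_i$ and that $d_1\cdots d_t$ divides $n$. If $t \ge 2$, the sum is at most $d_1 + n/d_1 \le 2 + n/2$. If $t = 1$ and $d_1 < n$, it is at most $n/2$. If $t = 1$ and $d_1 = n$, then $L_1$ is normal in $K$ and is not classical on $V$, so the sum is $O(\sqrt{n})$ by Lemma \ref{lem:quasisimple}(ii). As $n \ge n_0$, this proves \eqref{eq:twothirds}.

In particular, the inductive hypothesis applies to $S_i$ for each $i \in I_p$. Say $S_i$ is a group over $\F_{p^{f_i}}$. Since $S_i$ is a section of $\bB/\bB^{\circ}$, Lemma \ref{lem:components}(i) gives $2^{f_i} \le |S_i| \le 4^{n^2}$. Thus $\omega(f_i) \le \log(2n^2)$, whatever the value of $f$, and
\[ m(S_i) \le C\nu(S_i) + \log(2n^2). \]
Since $t \le \log n$, combining this with \eqref{eq:YK}, \eqref{eq:mK} and \eqref{eq:twothirds} proves \eqref{eq:Y}.

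\subsection{Recovering the form and the field}

The group $L = H^{\infty}$ is classical on $V$, although its type and its field may differ from those of $G$. Write $G = (\bH^{\sigma})'$ as in Section \ref{sec:nota}. By Schur's lemma, the $L$-invariant bilinear forms on $V$ form a space of dimension at most $1$. The same is true of the invariant quadratic forms, since $L$ fixes no non-zero linear form and so polarisation is injective on them. If one of these spaces is not fixed pointwise by $G$, then it is not stabilised by $G$, because $G$ is perfect. In that case adjoin to $H$ an element of $X$ which does not stabilise it. After adjoining at most two elements in this way, we obtain a subgroup $H_1$.

Suppose $H_1 \le K \le G$. Then $K$ is large by Proposition \ref{prop:large}, and $L \le K^{\infty}$. If $K^{\infty}$ fixes a non-zero bilinear or quadratic form, then $K$ stabilises the line spanned by that form, so $G$ fixes the form by the construction of $H_1$. Hence $K^{\infty}$ and $G$ fix the same forms, and $K^{\infty} = (\bH^{\rho})'$ for some Steinberg endomorphism $\rho$ of $\bH$.

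Let $\pi \colon \bH \to \bG$ be the map onto the adjoint group, so that $\pi(G) = S$ and $\pi(K^{\infty}) = (\bG^{\rho})'$. Since $L$ is perfect and irreducible, $C_{\bG}(\pi(L)) = 1$. For $g \in \pi(K)$, the elements $g$ and $\rho(g)$ induce the same automorphism of $(\bG^{\rho})'$, and are therefore equal. Thus $(\bG^{\rho})' \le \pi(K) \le \bG^{\rho}$, and Lemma \ref{lem:subfield} applies to $\pi(H_1)$. Altogether, $S$ is generated by the images of at most
\[ |X_0| + |Y| + 2 + (\omega(f) + 4) \le \tfrac{2}{3}Cn + c_1n + \omega(f) \]
elements of $X$, where $c_1$ is an absolute constant independent of $C$. Choosing $C \ge 3c_1$, and large enough for Section \ref{sec:bounded}, we obtain \eqref{eq:claim}. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
Let $G$ be almost simple with socle $S$ as in Theorem \ref{thm:main}. Then $G/S$ has a normal subgroup of order $O(r)$ whose quotient is cyclic of order dividing $6f$. Lemma \ref{lem:normal} therefore gives $m(G) \le O(r) + 2\omega(f)$.
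\end{remark}

\section{Applying the main theorem} \label{sec:applying}

We now deduce Theorems \ref{thm:sylow} and \ref{thm:lie}.

\subsection{Arbitrary finite groups}

To prove Theorem \ref{thm:sylow}, we compare the contributions of a chief factor to $m(G)$ and to $\delta(G)$. Following \cite{LMS}, we use a theorem of Tate \cite[Satz IV.4.7]{Hu}: if $N \trianglelefteq G$ and a Sylow $s$-subgroup $Q$ of $G$ satisfies $Q \cap N \le \Phi(Q)$, then $N$ has a normal $s$-complement. Consequently $d_s(G) > d_s(G/N)$ whenever $N$ has no normal $s$-complement.

\begin{lemma} \label{lem:increment}
Let $N \cong S^u$ be a non-abelian minimal normal subgroup of a finite group $G$, and let $h$ be as in Lemma \ref{lem:normal}(iii). Put $\Delta = \delta(G) - \delta(G/N)$. Then $h \le \Delta$ and $m(S) = O(\Delta)$.
\end{lemma}

\begin{proof}
We have $\Delta = \sum_s \Delta_s$, where $\Delta_s = d_s(G) - d_s(G/N) \ge 0$. Let $s$ be a prime dividing $|S|$, let $Q$ be a Sylow $s$-subgroup of $G$, and let $o_s$ be the number of $Q$-orbits on the simple factors of $N$. Then $N$ is a direct product of $o_s$ normal subgroups of $QN$, none of which has a normal $s$-complement. Factoring these out one at a time and applying Tate's theorem, we obtain
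\begin{equation} \label{eq:orbits}
\Delta_s \ge o_s \ge 1.
\end{equation}

Consider a chain of $G$-invariant partitions of length $h$. At the $i$-th step, every part splits into the same number $b_i \ge 2$ of smaller parts. The number of $Q$-orbits on the parts never decreases along the chain, and it increases unless $b_i$ is a power of $s$. If $s$ and $s'$ are distinct primes dividing $|S|$, then no $b_i$ is a power of both. Hence $h \le o_s + o_{s'} \le \Delta$.

To bound $m(S)$ we may discard finitely many groups $S$, since $\Delta \ge 1$. Suppose first that $S$ is of Lie type, of rank $r$ over $\F_q$ with $q = p^f$. The order of the simply connected version of $S$ has the same prime divisors as $|S|$. This order is divisible by $p^f - 1$, and in the classical case by $q^{2i} - 1$ for all $1 \le i < r/2$. Zsigmondy's theorem and \eqref{eq:orbits} now give $\omega(f) = O(\Delta)$ and $r = O(\Delta)$. So $m(S) = O(\Delta)$ by Theorem \ref{thm:main}.

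Finally let $S = \Alt(b)$ with $b$ large, and let $s$ be a prime with $\sqrt{b} < s \le b$. As $s$ is odd, the image of $Q$ in $\Out(N) = \Out(S) \wr \Sym(u)$ is conjugate into $\Sym(u)$. After changing the identification of $N$ with $S^u$, the image of $QN$ in $\Aut(N)$ therefore lies in $\Inn(N) \rtimes \Sym(u)$. The preimage $J$ of $\Sym(u)$ is a complement to $N$ in $QN$, and it acts on $N$ by permuting coordinates. A Sylow $s$-subgroup $R$ of $S$ is elementary abelian of rank $\lfloor b/s\rfloor$, and the Sylow $s$-subgroup $R^u \rtimes J$ of $G$ maps onto $R \times J$. Thus $\Delta_s \ge \lfloor b/s\rfloor \ge b/(2s)$. By Mertens' theorem, the sum of $1/s$ over these primes tends to a positive limit as $b \to \infty$. Hence $m(S) \le \ell(S) \le 3b/2 = O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sylow}]
By induction on $|G|$, it is enough to show that
\[ m(G) - m(G/N) \le c'\bigl(\delta(G) - \delta(G/N)\bigr) \]
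for a minimal normal subgroup $N$, with $c' \ge 1$ an absolute constant. If $N$ is non-abelian, this follows from Lemmas \ref{lem:normal}(iii) and \ref{lem:increment}. If $N \le \Phi(G)$, the left-hand side is zero and the right-hand side is non-negative. Otherwise $N$ is a complemented elementary abelian $s$-group. Then $N$ is also complemented in a Sylow $s$-subgroup of $G$, so $d_s(G) > d_s(G/N)$, and Lemma \ref{lem:normal}(ii) applies.
\end{proof}

\subsection{Complex algebraic groups and compact Lie groups} \label{sec:lie}

The idea of reducing an irredundant generating set modulo a prime is taken from \cite{CV}. We give a version based on Theorem \ref{thm:lp}.

\begin{proof}[Proof of Theorem \ref{thm:lie}]
A subgroup of a compact connected Lie group is dense precisely when it is Zariski-dense in the complexification. So it suffices to treat algebraic groups, and we may take $\bG = \cG(\C)$, with $\cG$ and $W$ as in Theorem \ref{thm:lp}.

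Let $X$ generate a dense subgroup. Among the closures of subgroups generated by finite subsets of $X$, take one of greatest dimension. Its identity component is normalised by $X$, so it is trivial or equal to $\bG$. It is not trivial, since a locally finite complex linear group is virtually abelian. We may therefore assume that $X$ is finite and that no proper subset of $X$ generates a dense subgroup. We must show that $|X| = O(r)$.

Put $\Gamma = \langle X\rangle$. For each $x \in X$, choose a regular function $\theta_x$ on $\bG$ which vanishes on $\langle X \setminus \{x\}\rangle$ and takes the value $1$ at some element of $\Gamma$. Choose also $\gamma_1,\ldots,\gamma_e \in \Gamma$ forming a basis of the linear span of $\bG$ in $\End(W \otimes \C)$. There is a finitely generated subring $R$ of $\C$ such that $\Gamma \le \cG(R)$, each $\theta_x$ is defined over $R$, and some $e \times e$ minor of the matrix of coordinates of the $\gamma_i$ is a unit of $R$. The ring $R$ maps to a number field, and so it maps onto $\F_p$ for infinitely many primes $p$. Let $\Gamma_p \le \cG(\F_p)$ be the image of $\Gamma$ under such a map. The functions $\theta_x$ show that $X$ maps injectively onto an irredundant generating set of $\Gamma_p$.

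The integral linear relations among the matrix coefficients of $W$ form a saturated sublattice of corank $e$, so the span of $\cG(k)$ in $\End(W \otimes k)$ has dimension at most $e$. It therefore equals the span of $\Gamma_p$. By Theorem \ref{thm:lp}(i), the group $\Gamma_p$ contains $(\cG(k)^{\rho})'$ for some Steinberg endomorphism $\rho$. The order formulae now show that the index of $\Gamma_p$ in $\cG(\F_p)$ is bounded independently of $p$. For large $p$, it follows that $\Gamma_p$ contains the simple group $S = \cG(\F_p)'$. Since $|\Gamma_p : S| \le r+1$, Lemma \ref{lem:normal}(iii) and Theorem \ref{thm:main} give
\[ |X| \le m(\Gamma_p) \le \log(r+1) + cr. \qedhere \]
\end{proof}

\begin{remark}
The order of growth in Theorem \ref{thm:lie} is again the correct one. Take a non-trivial element from each of the $2r$ root subgroups corresponding to the simple roots and their negatives. These elements generate a dense subgroup of $\bG$, and any $2r-1$ of them lie in a proper parabolic subgroup.
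\end{remark}

\end{document}
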